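\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Exact Laws for Exciton Dephasing and Thermal Line Broadening in Dipolar Molecular Aggregates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Frenkel excitons on a disordered dipolar chain that scatter on acoustic host phonons, we replace the numerically fitted power law for the thermal line width by proved asymptotic laws. At low temperature the mean homogeneous width grows as $T^{11/3}$, for every disorder strength and every optical frequency, and we give the prefactor exactly. The same power governs the hole-burning and absorption spectra. For weak disorder and dominant homogeneous broadening, the width is given by a single integral without fit parameters, which behaves as $T^{7/2}/\sqrt{\ln(J/k_BT)}$. No single exponent therefore describes the model.
\end{abstract}

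\end{frontmatter}

\section{Introduction}\label{intro}

The absorption band of a J aggregate is narrow at low temperature because its excitons average the disorder over many molecules~\cite{Knapp}. It broadens steeply on heating. For pseudoisocyanine (PIC), the broadening has been described both by activated laws~\cite{Hirschmann} and by a power law~\cite{Renge}. Heijs, Malyshev and Knoester~\cite{HMK,HMKjcp,HMKprl} accounted for these data with a model of localized excitons that scatter on acoustic phonons of the host. They fitted the simulated full width at half maximum by
\begin{equation}\label{fit}
\Delta(T)=\Delta(0)+aW_0(k_BT/J)^p ,
\end{equation}
where $J$ is the transfer interaction and $W_0$ the scattering strength. They found $p=4.2\pm0.2$ and $a=1.2\pm0.1$. For spectral holes they found $p=4.1$, $3.8$ and $3.3$, depending on the burning frequency. Without disorder they derived $p=7/2$ for nearest-neighbor coupling, and computed $p=3.85$ for dipolar coupling, which they attributed to the logarithm in the exciton dispersion. Line broadening has since been studied in two-dimensional aggregates as well~\cite{Dijkstra}. To our knowledge, no temperature law has been derived for the disordered dipolar chain.

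In this paper we derive such laws, with no approximation beyond those that define the model. The main result is that the low-temperature exponent is exactly $11/3$, at any disorder strength and any frequency. The prefactor is expressed through oscillator strengths and participation ratios of single exciton states. We also determine the width when the temperature is large compared with the disorder scale.

The exponent $11/3$ is due to distant pairs of resonant states. Counting such pairs goes back to Mott~\cite{Mott} and, for power-law coupling, to Levitov~\cite{Levitov}. Titum, Quito and Syzranov~\cite{Titum} used it to find level correlations at strong disorder, where clusters of three or more sites can be neglected. In one dimension their result contains the power $\omega^{-1/3}$ that appears below. A related connection between resonances and the broadened participation ratio has been studied on the Bethe lattice~\cite{Rizzo}. We prove that pair counting becomes exact even at weak disorder, where each state covers many molecules. This requires a sharp localization estimate, which we obtain by the fractional-moment method~\cite{AM}. Our proof uses barriers~\cite{SS,JM} selected by auxiliary random marks. Jiang and Shi~\cite{JS} recently used this device to prove pure point spectrum at all disorder strengths, for uniformly distributed site energies and couplings $r^{-\alpha}$ with $\alpha>3/2$. Their theorem does not supply the averaged bound needed here.

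The paper is organized as follows. Section~\ref{model} defines the model. Section~\ref{scattering} gives the rates and spectra, and the tools needed to average them. The temperature laws are stated, proved and discussed in section~\ref{results}. Section~\ref{conclusions} concludes.

\section{Model}\label{model}

We use the model of Ref.~\cite{HMK}, in units $\hbar=k_B=J=1$. A chain of $N$ molecules has the Hamiltonian
\begin{equation}
H=\sum_n\varepsilon_n|n\rangle\langle n|-\sum_{n,m}t(n-m)|n\rangle\langle m| ,
\end{equation}
with $t(r)=|r|^{-3}$ and $t(0)=0$. The $\varepsilon_n$ are independent and have a Gaussian density $P$ of standard deviation $\sigma>0$. We choose their mean so that the disorder-free band starts at zero energy. Angular brackets denote the disorder average.

The eigenstate $\nu$ has energy $E_\nu$ and real amplitudes $\varphi_{\nu n}$. Its oscillator strength is $F_\nu=(\sum_n\varphi_{\nu n})^2$, its radiative rate is $\gamma_0F_\nu$, and its inverse participation ratio is $I_\nu=\sum_n\varphi_{\nu n}^4$. The molecules couple independently to phonons with spectral density $W_0\omega^3$, and this coupling is treated by the Golden Rule.

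\section{Scattering rates and spectra}\label{scattering}

Phonon absorption and emission are both described by $g_T(\omega)=\omega^3/(e^{\omega/T}-1)$. The dephasing rate of Ref.~\cite{HMK} and its thermal part $\delta\Gamma_\nu=\Gamma_\nu(T)-\Gamma_\nu(0)$ are
\begin{align}
\Gamma_\nu(T)&=\frac{W_0}{2}\sum_n\varphi_{\nu n}^2\,[g_T(H-E_\nu)]_{nn},\label{rate}\\
\delta\Gamma_\nu&=\frac{W_0}{2}\sum_n\sum_{\mu\ne\nu}\varphi_{\nu n}^2\varphi_{\mu n}^2\,g_T(|E_\mu-E_\nu|).\label{thermal}
\end{align}
With $L(x;\Gamma)=\Gamma/[\pi(x^2+\Gamma^2)]$, the absorption spectrum is
\begin{equation}
A(E)=\frac1N\Big\langle\sum_\nu F_\nu\,L(E-E_\nu;\Gamma_\nu+\gamma_0F_\nu/2)\Big\rangle .
\end{equation}
For any property $X_\nu$ of the states we write
\begin{equation}
[X]_E=\frac1N\Big\langle\sum_\nu X_\nu\,\delta(E-E_\nu)\Big\rangle .
\end{equation}
Thus $[F]_E$ is the inhomogeneous spectrum. A hole burnt at energy $E$, recorded with a Lorentzian resolution of half-width $\kappa$, has the profile
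\begin{equation}\label{hole}
h_E(x,T)=\big[F\,L(x;\kappa+\gamma_0F/2+\Gamma(T))\big]_E .
\end{equation}
The absorption band at this resolution is $A_\kappa(x,T)=\int dE\,h_E(x-E,T)$.

We evaluate such averages by spectral averaging~\cite{Wegner,SW}. For a finite set of sites $\Lambda$, let $G_\Lambda(z)=(H_\Lambda-z)^{-1}$, extended by zero outside $\Lambda$. Let $\delta_n$ be the unit vector at $n$, let $t_n(y)=t(y-n)$, and let $(u,u')=\sum_yu(y)u'(y)$, without complex conjugation. Define
\begin{equation}
\psi^n_{\Lambda,z}=\delta_n+G_{\Lambda\setminus n}(z)\,t_n,\qquad
f^n_\Lambda(z)=z+(t_n,\psi^n_{\Lambda,z}).
\end{equation}
Neither depends on $\varepsilon_n$. Dropping labels, we have
\begin{equation}\label{ident}
(H_\Lambda-z)\psi_z=(\varepsilon_n-f(z))\,\delta_n,\qquad
f(z)-f(z')=(z-z')(\psi_z,\psi_{z'}).
\end{equation}
The eigenstates with $\varphi_{\nu n}\ne0$ therefore solve $f(E_\nu)=\varepsilon_n$. They are proportional to $\psi_{E_\nu}$, and $\varphi_{\nu n}^{-2}$ is the derivative of $f$ at $E_\nu$. Changing variables from $\varepsilon_n$ to $E_\nu$ gives
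\begin{equation}\label{average}
\Big\langle\sum_\nu\varphi_{\nu n}^2X_\nu\,\delta(E-E_\nu)\Big\rangle
=\Big\langle P(f(E))\,X\big|_{\varepsilon_n=f(E)}\Big\rangle ,
\end{equation}
where $X$ on the right is evaluated in the normalized state $\psi_E$. For the quantities used below, the right side is continuous in $E$ and defines the density at every $E$.

We next control the tails of $\psi$. From now on
\[
v(r)=(1+|r|)^{-3},\qquad s=9/10,\qquad q=s/2 .
\]
Both $v^s$ and $v^q$ are summable, and each is bounded by a multiple of itself after convolution with itself. We often use $|\sum c_j|^s\le\sum|c_j|^s$, and likewise for $q$. In this section constants $C$ depend only on $\sigma$.

\begin{lem}\label{loc}
For every $\sigma>0$, finite $\Lambda$ and complex $z$,
\[
\langle|G_\Lambda(x,y;z)|^s\rangle\le Cv(x-y)^s .
\]
Consequently $\langle|\psi^n_{\Lambda,z}(y)|^s\rangle\le Cv(y-n)^s$.
\end{lem}

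\begin{pf}
The function $G_\Lambda(x,y;z)$ is rational with real poles. Off the real axis, $|G_\Lambda|^s$ is therefore bounded by the Poisson integral of its values on the axis. It suffices to treat real $z$.

Suppose first that only $\varepsilon_x$ and $\varepsilon_j$ are random, with densities bounded by $P_x$ and $P_j$. Then
\begin{equation}\label{apriori}
\langle|G_\Lambda(x,j)|^s\rangle\le C(P_xP_j)^{s/2},
\end{equation}
whatever the other energies are. For $j=x$ this follows from $G_\Lambda(x,x)=1/(\varepsilon_x-f)$. For $j\ne x$, the Schur complement gives $G_\Lambda(x,j)=\tau/(uu'-\tau^2)$, where $\tau$ is a real constant and $u,u'$ are shifts of $\varepsilon_x,\varepsilon_j$. Rescale $u$ and $u'$ by reciprocal factors so that both densities are bounded by $(P_xP_j)^{1/2}$. The event $|G_\Lambda|>h$ implies one of
\[
|u'-\tau^2/u|<1/h,\qquad |u-\tau^2/u'|<1/h,\qquad 0<|\tau|-|u|<1/h ,
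\]
according to whether $|u|\ge|\tau|$, $|u'|\ge|\tau|$, or neither. Its probability is at most $6(P_xP_j)^{1/2}/h$, which gives Eq.~(\ref{apriori}).

For any $M$, the Gaussian is a mixture of a uniform density $1/(2M)$, with a small positive weight, and a density bounded by $2\max P$. Mark the sites whose energy is drawn from the uniform component. Let $\mathcal I$ be the interval obtained by moving away from $x$ on each side until $\ell$ consecutive marked sites have just been included. Its length has exponential tails. Given $\mathcal I$ and the marks in it, all site energies are independent, and those outside $\mathcal I$ are still Gaussian.

For $y\notin\mathcal I$ the resolvent identity reads
\[
G_\Lambda(x,y)=\sum_{j\in\mathcal I,\ l\notin\mathcal I}G_\Lambda(x,j)\,t(j-l)\,G_{\Lambda\setminus\mathcal I}(l,y).
\]
The last factor does not depend on $\varepsilon_x$ or $\varepsilon_j$, so we can apply Eq.~(\ref{apriori}) to the first. Let $m(r)=\sup_{\Lambda,z}\langle|G_\Lambda(0,r;z)|^s\rangle$, which is bounded. Taking $x=0$, we obtain $m\le m_0+K*m$, where $m_0(r)=C\Pr(r\in\mathcal I)$ and
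\[
K(l)=C\Big\langle\mathbf 1_{l\notin\mathcal I}\sum_{j\in\mathcal I}P_j^{s/2}\,t(j-l)^s\Big\rangle .
\]
Every unmarked site of $\mathcal I$ is more than $\ell$ sites from the complement, and $3s>2$. Hence $\sum_lK(l)\le C(M^{-s/2}+\ell^{2-3s})$, with $C$ independent of $M$ and $\ell$. Fix $M$ and $\ell$ so that this sum is at most $1/2$.

Since $|\mathcal I|$ has exponential tails, both $K$ and $m_0$ are bounded by $Cv^s$. Iteration gives $m\le\sum_{k\ge0}K^{*k}*m_0$. In the $k$th term, one of the $k+1$ steps has length at least $|r|/(k+1)$. That term is therefore at most $C(k+1)^{1+3s}2^{-k}v(r)^s$. Summing over $k$ finishes the proof. \qed
\end{pf}

For two distinct sites $n,m\in\Lambda$, put
\begin{equation}\label{two}
\alpha_z=\psi^n_{\Lambda\setminus m,z},\qquad
\beta_z=\psi^m_{\Lambda\setminus n,z},\qquad
\tau_z=(t_m,\alpha_z)=(t_n,\beta_z).
\end{equation}
Here $\tau_z$ is the exact effective coupling of the two sites. By Lemma~\ref{loc}, $\langle|\tau_z|^s\rangle\le C|n-m|^{-3s}$. The next lemma shows that $\tau_z$ becomes the interaction of two collective transition dipoles.

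\begin{lem}\label{limit}
Fix a real $E$ and let $z\to E$.

(i) As the distance from $n$ to the complement of $\Lambda$ diverges, $\|\psi^n_{\Lambda,z}-\psi^n\|_1\to0$ in probability, for a random vector $\psi^n\in\ell^1(\mathbb Z)$. The dipole $D_n=\sum_y\psi^n(y)$ is nonzero with positive probability.

(ii) If $m$ also recedes from that complement and $|n-m|\to\infty$, then $|n-m|^3\tau_z-D_nD_m\to0$ in probability.
\end{lem}

\begin{pf}
Let $B=[n-R,n+R]\subset\Lambda$. Set $r_n(y)=(t_y,\psi^n_{B,z})$ outside $B$ and $r_n=0$ in $B$. Then
\begin{equation}\label{box}
\psi^n_{\Lambda,z}=\psi^n_{B,z}+G_{\Lambda\setminus n}\,r_n,\qquad
\langle|r_n(y)|^s\rangle\le Cv(y-n)^s .
\end{equation}
Lemma~\ref{loc} and the Cauchy--Schwarz inequality give
\[
\langle\|\psi^n_{\Lambda,z}-\psi^n_{B,z}\|_1^q\rangle\le CR^{1-3q},
\]
uniformly in $\Lambda$ and $z$. At fixed $R$, $\psi^n_{B,z}$ is almost surely continuous at $z=E$. Since $3q>1$, the convergence in (i) follows.

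Now take $z=E$ and write $\psi=\psi^n_{\Lambda,E}$. Outside $B$ we have $\psi=\sum_{x\in B}\psi(x)G_{\Lambda\setminus B}t_x$. The norms $X_x=\|G_{\Lambda\setminus B}t_x\|_1$ obey $\langle X_x^s\rangle\le C$ and $\langle X_n^s\rangle\le CR^{1-3s}$. For suitable $R$ and $K$, we thus have $X_n\le1/4$ and all $X_x\le K$ with probability at least $1/2$. Independently, with positive probability, $|\varepsilon_x-E|\ge M$ for all $x\in B\setminus n$. By Eq.~(\ref{ident}) this forces $|\psi(x)|\le\|\psi\|_1/M$ on those sites. On both events,
\[
\|\psi-\delta_n\|_1\le\tfrac14+2R(1+K)\|\psi\|_1/M .
\]
For large $M$ this implies $\|\psi-\delta_n\|_1\le1/2$. The probabilities are uniform in $\Lambda$, so $\Pr(D_n\ge1/2)>0$.

For (ii), take a second box $B'$ of the same size around $m$. Applying Eq.~(\ref{box}) to $\alpha_z$ and then to $\beta_z$ gives
\[
\tau_z=(r_n,\beta_z)=\sum_{x,y}\psi^n_{B,z}(x)\,t(x-y)\,\psi^m_{B',z}(y)+(r_n,G_{\Lambda\setminus\{n,m\}}r_m).
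\]
The vectors $r_n$ and $r_m$ are independent. By Cauchy--Schwarz, the $q$th absolute moment of the last term is at most
\[
C\sum_{|x-n|>R,\ |y-m|>R}[v(n-x)v(x-y)v(y-m)]^q\le CR^{1-3q}|n-m|^{-3q}.
\]
Here we used that one of the three steps has length at least $|n-m|/3$, while at least one of the other two is longer than $R$. In the first term, $|n-m|^3t(x-y)\to1$ at fixed $R$. Letting $R\to\infty$ afterwards proves (ii). \qed
\end{pf}

Finally, we need the continuity theorem for Stieltjes transforms. Let $M_j$ and $M$ be positive measures on $[0,\infty)$. Then
\begin{equation}\label{stieltjes}
\int\frac{dM_j}{x+y}\to\int\frac{dM}{x+y}<\infty\ \ \text{for all }y>0
\quad\Longrightarrow\quad\int g\,dM_j\to\int g\,dM
\end{equation}
for every continuous $g$ with $xg(x)\to0$ at infinity. This holds because the functions $(1+x)/(x+y)$ span a dense subspace of $C[0,\infty]$.

\section{Results}\label{results}

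We begin with the disorder-free chain. Its dispersion is~\cite{MM}
\[
e(k)=2\sum_{r\ge1}\frac{1-\cos kr}{r^3}=k^2\Big(\frac32-\ln|k|\Big)+O(k^4).
\]
It increases on $[0,\pi]$, where $e(k)\ge4k^2/\pi^2$. By Eq.~(\ref{rate}), the dephasing rate at the band edge is
\begin{equation}\label{star}
\Gamma_*(T)=\frac{W_0}{2\pi}\int_0^\pi g_T(e(k))\,dk .
\end{equation}
Define $k_T$ by $e(k_T)=T$. As $T\to0$ we have $k_T\simeq[2T/\ln(1/T)]^{1/2}$ and $e(k_T\xi)/T\to\xi^2$. Moreover, $e(k_T\xi)/T\ge c\,\xi^{3/2}$ for $1\le\xi\le\pi/k_T$, with $c>0$. Dominated convergence gives
\begin{equation}\label{log}
2\Gamma_*\simeq\frac{W_0T^3k_T}{\pi}\int_0^\infty g_1(\xi^2)\,d\xi
\simeq\frac{15\,\zeta(7/2)}{8\sqrt{2\pi}}\,\frac{W_0T^{7/2}}{\sqrt{\ln(1/T)}} .
\end{equation}
The dipolar tail thus leaves the limiting exponent at $7/2$. The following theorem states when $\Gamma_*$ also describes a disordered aggregate. In this theorem only, we avoid end effects by closing the chain into a ring, with couplings summed over periodic images.

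\begin{thm}\label{high}
Let $N\to\infty$, with $T\in(0,1]$, $\sigma$, $W_0$ and $\gamma_0$ allowed to depend on $N$. Put $\sigma_*=(\sigma^{4/3}+\sigma N^{-1/2})\ln^2N$. Suppose that $Nk_T\to\infty$, $\sigma_*=o(T)$, $N\gamma_0=o(\Gamma_*)$, and that $\Gamma_*/\gamma_0$ is bounded by a power of $N$. Then, uniformly in $E$,
\begin{equation}\label{conv}
A(E)=\int dE'\,[F]_{E'}\,L(E-E';\Gamma_*)+o(1/\Gamma_*).
\end{equation}
If also $\sigma_*=o(\Gamma_*)$, then $\Delta(T)=2\Gamma_*(T)\,[1+o(1)]$.
\end{thm}

\begin{pf}
Write $H=H_0+V$, with $V$ the centered disorder. For independent standard Gaussians $\xi_n$ and Hermitian $N\times N$ matrices $Z_n$, one has~\cite{Tropp}
\[
\Pr\Big(\Big\|\sum_n\xi_nZ_n\Big\|\ge\eta\Big)\le2N\exp\Big(-\frac{\eta^2}{2\|\sum_nZ_n^2\|}\Big).
\]
We apply this to $(H_0+\sigma_*)^{-1/2}V(H_0+\sigma_*)^{-1/2}$. With absolute constants $C$,
\[
\Big\|\sum_nZ_n^2\Big\|=\frac{\sigma^2}{\sigma_*}[(H_0+\sigma_*)^{-1}]_{nn}
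\le C\sigma^2\Big(\frac1{N\sigma_*^2}+\frac1{\sigma_*^{3/2}}\Big)\le\frac{C}{\ln^3N}.
\]
Take $\eta=(\ln N)^{-1/2}$. Outside an event whose probability decays faster than any power of $N$,
\begin{equation}\label{form}
(1-\eta)(H_0+y)\le H+y\le(1+\eta)(H_0+y)\quad\text{for all }y\ge\sigma_* .
\end{equation}
The spectrum of any one realization is bounded by $2/(\pi\gamma_0)$. The exceptional event therefore contributes $o(1/\Gamma_*)$ to either side of Eq.~(\ref{conv}), and we discard it.

Equation~(\ref{form}) implies $E_\nu\ge-\eta\sigma_*$. Invert it and take the expectation value in the uniform state, which $H_0$ annihilates. This gives
\[
\sum_\nu\frac{F_\nu}{N}\,\frac{\sigma_*}{E_\nu+\sigma_*}\ge\frac1{1+\eta}.
\]
The last fraction on the left is at most $1/(1-\eta)$, and at most $1/2$ when $E_\nu>\sigma_*$. So the states with $|E_\nu|>\sigma_*$ carry at most a fraction $4\eta$ of the oscillator strength.

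Pass to a subsequence with $T\to T_0$. Let $M_n$ be the measure with weights $\varphi_{\mu n}^2/k_T$ at the points $(E_\mu+\eta\sigma_*)/T$. By Eq.~(\ref{form}),
\[
\int\frac{dM_n}{x+y}=\frac{1+o(1)}{Nk_T}\sum_k\frac1{e(k)/T+y}\to\int\frac{dM}{x+y},
\]
uniformly in $n$ and in the realization. For $T_0=0$, $dM=dx/(2\pi\sqrt x)$. For $T_0>0$, $M$ is the image of $dk/(2\pi k_{T_0})$ under $k\mapsto e(k)/T_0$. Equation~(\ref{stieltjes}) now yields, uniformly for $|E|\le2T$,
\[
[g_T(H-E)]_{nn}=T^3k_T\,[\Phi(E/T)+o(1)],\qquad\Phi(u)=\int g_1(x-u)\,dM .
\]
The function $\Phi$ is continuous and positive, and $\Gamma_*\simeq W_0T^3k_T\Phi(0)/2$. For $E>2T$ the left side is at least $T^3k_TM_n([0,1])$.

By Eq.~(\ref{rate}), all states therefore have $\Gamma_\nu\ge c\Gamma_*$ for some $c>0$. Those with $|E_\nu|\le\sigma_*$ have $\Gamma_\nu=\Gamma_*[1+o(1)]$. Radiative rates are at most $N\gamma_0=o(\Gamma_*)$. Equation~(\ref{conv}) follows from $|L(x;\Gamma)-L(x;\Gamma')|\le|1/\Gamma-1/\Gamma'|/\pi$. If $\sigma_*=o(\Gamma_*)$, then $\Gamma_*A(\Gamma_*x)\to L(x;1)$ uniformly, which fixes the width. \qed
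\end{pf}

A rough estimate connects this result with the fits. If the density of states in Eq.~(\ref{star}) is replaced by its value at $e(k)=3.5T$, the local exponent of $\Gamma_*$ is $4-ee''/e'^2$. This is about $3.7$ at $T=0.1$ and $3.8$ at $T=0.3$, close to the fitted $3.85$. At $T=0.3$ the same estimate gives $2\Gamma_*\approx0.009W_0$, while the thermal term of Eq.~(\ref{fit}) is about $0.008W_0$.

We now fix the disorder and lower the temperature. The rates then fluctuate strongly from state to state~\cite{HMKjcp}, and Theorem~\ref{high} does not apply. The vector $\psi=\psi^0$ of Lemma~\ref{limit} describes a state of energy $E$ in the infinite chain. We attach to it the quantities
\begin{equation}\label{data}
f=E+(t_0,\psi),\quad Q=(\psi,\psi),\quad d=\frac{D_0}{\sqrt Q},\quad
\Gamma^\circ=\frac{W_0}{2Q}\sum_y\psi(y)^2U_y .
\end{equation}
Here $U_y=[(E-H)_+^3]_{yy}$, evaluated with $\varepsilon_0=f$. Thus $d$ is the transition dipole of the state and $\Gamma^\circ$ is its dephasing rate at $T=0$. Primes will denote an independent copy of these four quantities. For $|\theta|<\pi/2$ put
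\[
F_\theta=(d\cos\theta+d'\sin\theta)^2,\qquad
\Gamma_\theta=\Gamma^\circ\cos^2\theta+\Gamma^{\circ\prime}\sin^2\theta .
\]
An overbar will denote the average over $\theta$ with normalized weight proportional to $|\sin2\theta|^{2/3}$.

\begin{thm}\label{low}
Let $\sigma>0$. Let $w(F,\Gamma)$ be continuous with $|w|\le1+F$, and put $w_\nu=w(F_\nu,\Gamma_\nu(0))$. Then $|[w\,\delta\Gamma]_E|\le CW_0T^{11/3}$ for all $N$, $T$ and $E$, where $C$ depends only on $\sigma$. For every $E$, as $T\to0$ and $N^3T\to\infty$,
\begin{equation}\label{main}
\frac{[w\,\delta\Gamma]_E}{W_0T^{11/3}}\to c_0\,\mathcal R_E[w],\qquad
\mathcal R_E[w]=\Big\langle P(f)P(f')\,\frac{|dd'|^{1/3}}{Q}\,\overline{w(F_\theta,\Gamma_\theta)}\Big\rangle .
\end{equation}
Here $c_0=\frac{40}{27}\,\Gamma_{\rm E}(5/6)^2\,\zeta(11/3)\approx2.09$, and $\Gamma_{\rm E}$ is Euler's gamma function. In particular, the thermal part of the mean homogeneous half-width at energy $E$ is
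\begin{equation}\label{mean}
\frac{[F\,\delta\Gamma]_E}{[F]_E}\simeq c_0W_0T^{11/3}\,
\frac{[IF^{7/6}]_E\,[F^{1/6}]_E+[IF^{1/6}]_E\,[F^{7/6}]_E}{2[F]_E}.
\end{equation}
The averages on the right are taken at $N\to\infty$. They are finite and strictly positive.
\end{thm}

\begin{pf}
By linearity we may take $w\ge0$. Let $M$ be the positive measure defined by
\[
\int g\,dM=\frac1N\sum_n\Big\langle\sum_\nu\varphi_{\nu n}^2w_\nu\,\delta(E-E_\nu)\sum_{\mu\ne\nu}\varphi_{\mu n}^2\,g(|E_\mu-E_\nu|)\Big\rangle .
\]
Then $[w\,\delta\Gamma]_E=\frac12W_0\int g_T\,dM$. We first study $S(\eta)=\int\eta^2(\omega^2+\eta^2)^{-1}dM(\omega)$.

\emph{Step 1: an exact expansion in pairs of sites.}
Let $\Lambda$ be the chain and $z=E+i\eta$. Apply Eq.~(\ref{average}) at site $n$, so that $\varepsilon_n=f^n_\Lambda(E)$. Write $\psi_z=\psi^n_{\Lambda,z}$ and $Q_z=(\psi_E,\psi_z)$. By Eq.~(\ref{ident}), $-i\eta\,G_\Lambda(n,n;z)=1/Q_z$. Taking the real part and removing the term $\mu=\nu$ gives
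\begin{equation}\label{exact}
\sum_{\mu\ne\nu}\frac{\eta^2\varphi_{\mu n}^2}{(E_\mu-E)^2+\eta^2}={\rm Re}\,\frac1{Q_z}-\frac1{Q_E}.
\end{equation}
Let $\chi_j$ be the eigenvectors of $H_{\Lambda\setminus n}$, with eigenvalues $E+x_j$, and put $c_j=(t_n,\chi_j)$. Then $Q_z=1+\sum_jc_j^2/[x_j(x_j-i\eta)]$. Hence Eq.~(\ref{exact}) equals $\sum_jY_j$, where
\begin{equation}\label{Y}
Y_j=\frac{c_j^2}{x_j^2Q_E}\,{\rm Re}\,\frac{-i\eta}{(x_j-i\eta)Q_z},\qquad
|Y_j|\le\min\Big(1,\frac{c_j^2}{x_j^2}\Big)\frac{\eta}{|x_j-i\eta|}.
\end{equation}
The bound uses ${\rm Re}\,Q_z\ge1$ and $Q_E\ge1+c_j^2/x_j^2$.

Insert $1=\sum_{m\ne n}\chi_j(m)^2$ and apply Eq.~(\ref{average}) again, now to $H_{\Lambda\setminus n}$ at site $m$. Writing its eigenvalue as $\lambda=E+\eta u$, we find
\begin{equation}\label{pair}
S(\eta)=\frac\eta N\sum_{n\ne m}\int du\,\big\langle P(\varepsilon_n)P(\varepsilon_m)\,w\,Y\big\rangle .
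\end{equation}
In this formula one first sets $\varepsilon_m=f^m_{\Lambda\setminus n}(\lambda)$ and then $\varepsilon_n=f^n_\Lambda(E)$. The average runs over the other energies, which remain Gaussian.

The quantities in Eq.~(\ref{two}) depend only on those other energies. In terms of them, Eq.~(\ref{ident}) gives
\begin{equation}\label{b}
\psi_z=\alpha_z+b_z\beta_z,\qquad
b_z=\frac{\tau_z}{(\lambda-z)(\beta_\lambda,\beta_z)},\qquad
c^2=\frac{\tau_\lambda^2}{(\beta_\lambda,\beta_\lambda)}\le\tau_\lambda^2 ,
\end{equation}
where $c$ is the $c_j$ belonging to $\lambda$. The first two relations also hold with $E$ in place of $z$.

\emph{Step 2: a uniform bound.}
Since $\psi_E(n)=1$ and $\psi_E(m)=b_E$, we have $\|\psi_E\|_2\ge\max(1,|b_E|)$. Separating the sites within a distance $R$ of $n$ or $m$ gives
\[
\sqrt F\le\frac{\|\psi_E\|_1}{\|\psi_E\|_2}\le\sqrt{4R+2}+\sum_{|y-n|>R}|\alpha_E(y)|+\sum_{|y-m|>R}|\beta_E(y)| .
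\]
By Lemma~\ref{loc} and Markov's inequality, each sum exceeds $\sqrt R$ with probability at most $CR^{1-3s-s/2}$. Thus $\Pr(F>20R)\le CR^{-2.15}$, and $\langle F^2\rangle\le C$.

Put $\rho=\eta^{1/3}(m-n)$. Equations~(\ref{Y}) and (\ref{b}), the bound on $\langle|\tau_\lambda|^s\rangle$ and Cauchy--Schwarz give
\begin{equation}\label{dom}
\big\langle P(\varepsilon_n)P(\varepsilon_m)\,w\,|Y|\big\rangle\le
\frac{C\min\{1,(|\rho|^3|u|)^{-q}\}}{\sqrt{1+u^2}} .
\end{equation}
The right side decreases with $|\rho|$. Since $3q>1$, its integral over $\rho$ is $C|u|^{-1/3}(1+u^2)^{-1/2}$, which is integrable in $u$. Hence $S(\eta)\le C\eta^{2/3}$ for all $\eta$, $N$ and $E$. As $g_1(x)\le C/(1+x^2)$ for $x\ge0$, this proves the first assertion.

The same bound permits dominated convergence in Eq.~(\ref{pair}), divided by $\eta^{2/3}$ and regarded as an integral over $n/N$, $\rho$ and $u$.

\emph{Step 3: the limit of the integrand.}
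Let $\eta\to0$ and $N^3\eta\to\infty$, at fixed limiting values of $n/N\in(0,1)$, $\rho\ne0$ and $u\ne0$. The sites $n$ and $m$ recede from each other and from the ends, so Lemma~\ref{limit} applies. The data (\ref{data}) centered at $n$ and at $m$ converge jointly in distribution to independent copies. This is because each can be approximated in probability by a function of finitely many nearby site energies. Products of the form $(\alpha,\beta)$ tend to zero.

Define
\[
\tan\theta=\frac{dd'}{|\rho|^3u},\qquad\omega=\frac{u}{\cos^2\theta}.
\]
Equation~(\ref{b}) gives, jointly in distribution,
\[
b_E\to\sqrt{Q/Q'}\,\tan\theta,\qquad
b_z\to\frac{u}{u-i}\sqrt{Q/Q'}\,\tan\theta,\qquad
\frac{c^2}{\eta^2u^2}\to Q\tan^2\theta .
\]
It follows that $\varepsilon_m\to f'$ and $\varepsilon_n=f^n_{\Lambda\setminus m}(E)+b_E\tau_E\to f$. Furthermore,
\begin{equation}\label{lim}
Q_E\to\frac{Q}{\cos^2\theta},\quad
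Q_z\to Q\,\frac{\omega-i}{u-i},\quad
F\to F_\theta,\quad
Y\to\frac{\sin^2\theta}{Q(1+\omega^2)} .
\end{equation}

It remains to treat $\Gamma_\nu(0)=(W_0/2Q_E)\sum_y\psi_E(y)^2U_y$, where $U_y$ is now formed with the two substituted energies. These two energies are bounded in probability. Therefore $\|(H-E)^2\delta_y\|_2\le KZ_y$, where $K\ge1$ is bounded in probability and $Z_y=1+\sum_xv(x-y)\varepsilon_x^2$ is formed with the original Gaussian energies. In particular $U_y\le K^2Z_y^2$. Lemma~\ref{loc} and Cauchy--Schwarz give
\[
\Big\langle\Big(\sum_{|y-n|>R}Z_y|\alpha_E(y)|\Big)^q\Big\rangle\le CR^{1-3q},
\]
and similarly for $\beta_E$. So only sites at a bounded distance from $n$ or $m$ contribute in the limit. The same estimate shows that $\Gamma^\circ$ is finite.

Shift the origin to $n$. Along any subsequence on which $\varepsilon_n\to f$ almost surely, $H$ converges on finitely supported vectors to the infinite-chain operator of Eq.~(\ref{data}). These vectors form a core, so the spectral measure at each fixed site converges weakly. Its fourth moment about $E$ is at most $K^2Z_y^2$, so $U_y$ converges in probability. The same holds near $m$. Thus $\Gamma_\nu(0)\to\Gamma_\theta$, jointly with Eq.~(\ref{lim}).

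The integrand of Eq.~(\ref{pair}) is bounded by $C(1+F)$, and $\langle F^2\rangle\le C$. Its average therefore converges as well.

\emph{Step 4: integration.}
If $dd'=0$, the limit of $Y$ vanishes. Otherwise, for each of the two signs of $\rho$, change variables from $(|\rho|,u)$ to $(\theta,|\omega|)$. The Jacobian is
\[
\tfrac13\,|dd'|^{1/3}\,|\omega|^{-1/3}\,|\cos\theta|^{2/3}\,|\sin\theta|^{-4/3}.
\]
The integral of $|\sin\theta\cos\theta|^{2/3}$ over $|\theta|<\pi/2$ is the beta function ${\rm B}(5/6,5/6)$. Hence
\[
\eta^{-2/3}S(\eta)\to\tfrac23\,{\rm B}(\tfrac56,\tfrac56)\,\mathcal R_E[w]\int_0^\infty\frac{\omega^{-1/3}d\omega}{1+\omega^2}.
\]
This holds for $\eta=yT$ with any $y>0$. We may therefore apply Eq.~(\ref{stieltjes}) to $T^{-2/3}M$, in the variable $(\omega/T)^2$. The result is
\[
\frac{[w\,\delta\Gamma]_E}{W_0T^{11/3}}\to\tfrac13\,{\rm B}(\tfrac56,\tfrac56)\,\mathcal R_E[w]\int_0^\infty\frac{\omega^{8/3}d\omega}{e^\omega-1}=c_0\,\mathcal R_E[w].
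\]

For $w=F$ we have $\overline{F_\theta}=(d^2+d'^2)/2$, and the average over the two copies factorizes. Equation~(\ref{average}), Lemma~\ref{limit}(i) and the bound on $\langle F^2\rangle$, now with a single center, give for $0<k<2$
\[
[F^k]_E\to\langle P(f)|d|^{2k}\rangle,\qquad
[IF^k]_E\to\langle P(f)|d|^{2k}/Q\rangle .
\]
These limits are finite. They are positive because $P>0$ and $\Pr(d\ne0)>0$. This proves Eq.~(\ref{mean}). \qed
\end{pf}

The exponent can be read as $3+1-1/3$. The phonon spectral density supplies $T^3$, and the accessible energy window supplies $T$. Two states mix across that window out to a distance $(|dd'|/T)^{1/3}$, which supplies $T^{-1/3}$.

Theorem~\ref{low} also determines the widths at half maximum of holes and of the absorption band.

\begin{thm}\label{width}
Fix $\sigma$, $W_0$, $\gamma_0$ and any resolution $\kappa>0$. Let $T\to0$ and $N^3T\to\infty$.

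(i) For every burning energy $E$, the full width of the hole (\ref{hole}) obeys
\begin{equation}\label{law}
\Delta(T)=\Delta(0)+[a+o(1)]\,W_0T^{11/3},
\end{equation}
with $a$ given by Eq.~(\ref{a}) below. The coefficient $a$ is nonzero, except possibly at isolated values of $\kappa$.

(ii) The band $A_\kappa$ obeys Eq.~(\ref{law}) with its own coefficient (\ref{a}), provided that its shape at $T=0$, $N\to\infty$ has a unique global maximum and takes half that value at exactly two points, with nonzero slope there.
\end{thm}

\begin{pf}
By Eq.~(\ref{thermal}), $0\le\delta\Gamma_\nu\le CW_0T^3$ for every state. For $\Gamma\ge\kappa$, the first two $\Gamma$-derivatives of $L(x;\Gamma)$, and their $x$-derivatives, are bounded by $C_\kappa/(1+x^2)$. Expand Eq.~(\ref{hole}) to first order in $\delta\Gamma_\nu$. By Theorem~\ref{low}, the remainder is $O(T^{3+11/3})$, and
\begin{align}
h_E(x,T)-h_E(x,0)&=[B_E(x)+o(1)]\,W_0T^{11/3},\label{shape}\\
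B_E(x)&=c_0\,\mathcal R_E\big[F\,\partial_\kappa L(x;\kappa+\gamma_0F/2+\Gamma)\big].\nonumber
\end{align}
The derivative bounds make this uniform in $x$. The bound in Theorem~\ref{low} is uniform in $E$, so we may also integrate over $E$. This gives the same expansion for $A_\kappa$, with $B(x)=\int dE\,B_E(x-E)$.

At $T=0$, the argument of Step~3 with a single center shows that
\[
h_E(x,0)\to\big\langle P(f)\,d^2\,L(x;\kappa+\gamma_0d^2/2+\Gamma^\circ)\big\rangle .
\]
The band converges too, because $[F]_E$ and $\int E^2[F]_E\,dE$ are bounded uniformly in $N$. All $x$-derivatives are uniformly bounded and the tails are uniformly small. The profiles and their slopes therefore converge uniformly.

Let $h$ be the limiting profile of the hole or of the band, and $B$ its thermal correction. Let $x_0$ be the position of its maximum and $x_\pm$ its half-maximum points. The peak height changes by $[B(x_0)+o(1)]W_0T^{11/3}$. Solving for the displaced half-maximum points gives Eq.~(\ref{law}), with
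\begin{equation}\label{a}
a=\sum_\pm\frac{B(x_\pm)-B(x_0)/2}{|h'(x_\pm)|}.
\end{equation}

A hole is a nonzero mixture of concentric Lorentzians, so it always has a unique maximum and two half-maximum points of nonzero slope. Its $h$ and $B$ are real analytic in $x$ and in $\kappa>0$. Hence $a$ is real analytic in $\kappa$. As $\kappa\to\infty$, dominated convergence in the variable $x/\kappa$ gives $a\to2c_0\mathcal R_E[F]/[F]_E>0$. The zeros of $a$ are therefore isolated. \qed
\end{pf}

The burning frequency thus enters the low-temperature hole width only through $\Delta(0)$ and $a$. The different exponents found in Ref.~\cite{HMK} for the red wing, the center and the blue wing belong to the temperature window of the fit.

\section{Concluding remarks}\label{conclusions}

We have derived the thermal broadening of a disordered dipolar Frenkel chain in two limits. At fixed disorder and low temperature, the mean homogeneous width grows as $T^{11/3}$, with the prefactor of Eq.~(\ref{mean}). Hole and band widths then take the form of Eq.~(\ref{fit}) with $p=11/3$. At weak disorder and dominant homogeneous broadening, the width is $2\Gamma_*(T)$, which is not a pure power.

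These results do not contradict the fits of Refs.~\cite{HMK,HMKjcp,HMKprl}. Those fits cover the crossover between the two limits, which we have not solved. We have also not proved where the $T^{11/3}$ law sets in. One expects that the resonance distance must exceed the localization size. For PIC, with a size of about 50 molecules and $J=600$~cm$^{-1}$, this suggests temperatures well below 1~K, with a higher onset for more strongly disordered chains. Finally, Theorem~\ref{width} assumes a nonzero resolution, and for the full band we have not excluded that the coefficient $a$ vanishes. Equation~(\ref{mean}) is free of both restrictions.

\end{document}
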